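\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\wrt}{wr}
\DeclareMathOperator{\sgn}{sgn}

\title{Unambiguous Parikh automata on data words\\ and their holonomic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

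\begin{document}
\maketitle

\begin{abstract}
We carry the link between unambiguous automata and holonomic series over to an
infinite ordered alphabet. Our automata combine Parikh constraints,
input-driven registers and constraints on all the positions that share a data
value. They include Parikh automata, weak data automata and commutative data
automata. Their generating series need not be holonomic. We prove that
these series become holonomic when restricted to a family of \emph{narrow}
words, and that any difference between automata is already visible on a narrow
word. It follows that inclusion of an arbitrary automaton in a finitely
ambiguous one is decidable, as is multiplicity equivalence. We also obtain an
analytic criterion for inherent ambiguity, and a procedure that decides whether
two formulas of two-variable logic with successor have the same number of
solutions on every data word.
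\end{abstract}

\section{Introduction}

Unambiguity turns questions on languages into questions on power series. If a
machine has at most one accepting run on each word, counting its runs counts its
words, and an inclusion of languages becomes an identity between generating
series. The series are rational for finite automata, which gives the inclusion
test of Stearns and Hunt~\cite{SH85}. They are algebraic for context-free
grammars~\cite{CS63}, which gives Flajolet's proofs of inherent
ambiguity~\cite{Fla87}.

Building on work of Castiglione and Massazza~\cite{CM17}, Bostan, Carayol,
Koechlin and Nicaud~\cite{BCKN20} did the same for \emph{holonomic} series. The
corresponding machines are the unambiguous Parikh automata~\cite{KR03}, possibly
with a stack. They ask for larger classes of automata with holonomic series. This
article gives such a class, and uses it to solve decision problems over infinite
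alphabets.

\medskip
In a \emph{data word}, each position carries a letter and a value from an
infinite set. The positions with a given value form a \emph{class}. Two kinds of
automata are commonly used on data words. Register automata remember a bounded
number of values. For them the effect of unambiguity is well understood:
inclusion becomes decidable~\cite{MQ19,BC21,BKM21}. Data automata~\cite{BDMSS11}
impose a condition on every class, and so constrain unboundedly many values at
once. Their emptiness problem is as hard as reachability in Petri nets. This has
led to several models whose class conditions ignore the order of positions: weak
data automata~\cite{KST12}, commutative data automata~\cite{Wu12}, automata with
set and linear constraints~\cite{DLT12}, and ordered-data automata~\cite{Tan14}.
Weak data automata are incomparable with register automata~\cite{KST12}. To our
knowledge, inclusion was not known to be decidable for the unambiguous version of
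any of these four models.

We introduce \emph{data Parikh automata}, which contain the word versions of the
four models as well as Parikh automata. Direct counting does not give holonomic
series here, even for the language of all data words. We get around this in two
steps.

Our first contribution concerns \emph{narrow} words. In such a word, all but a
bounded number of classes can be covered by a bounded number of stays in the
registers. We show that the series counting accepting runs on narrow words is
effectively holonomic (Theorem~\ref{thm:holonomic}). These series can have radius
of convergence zero, so they go beyond those of languages over finite alphabets.
As in~\cite{Fla87,BCKN20}, holonomicity gives a tool to prove inherent ambiguity.

Our second contribution is that narrow words suffice. If a linear combination of
run-counting functions vanishes on all narrow words, for an explicit value of the
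bound, then it vanishes everywhere (Theorem~\ref{thm:narrow}). Together, the two
results show that inclusion in a finitely ambiguous automaton and multiplicity
equivalence are decidable (Theorem~\ref{thm:main}). The automaton on the left of
the inclusion may be ambiguous and may have a stack.

\medskip
The closest earlier use of counting on data words is that of Barloy and
Clemente~\cite{BC21}, who count orbits of runs of register automata by means of
bidimensional recurrences. Our proofs use three other known ideas.
Inclusion--exclusion on glued objects is classical~\cite{GJ83}, and so is the use
of Hadamard products with factorials to prove holonomicity~\cite{Ges90}. Exchanging
data values between positions with equal labels is a usual argument for weak data
automata~\cite[Lemma~2]{KST12}. One exchange preserves the existence of a run but
not the number of runs, so we replace it by an alternating sum, in the manner of
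a Capelli identity~\cite{Reg79}.

Our results are decidability results, and we prove no complexity bound. They do
not cover general data automata, nor the comparison of two automata that both
have a stack.

\section{Primer on holonomic series}

We write $[n]=\{1,\dots,n\}$. For $\vect u\in\NN^j$ and variables
$\vect y=(y_1,\dots,y_j)$, we set $\vect y^{\vect u}=\prod_i y_i^{u_i}$ and
$\vect u!=\prod_i u_i!$. All series are formal and have rational coefficients.

A series $F$ is \emph{holonomic} if, for each variable $t$, it satisfies an
equation $\sum_{i\le s}p_i\,\partial_t^iF=0$ with polynomial coefficients and
$p_s\neq0$. It is \emph{effectively} holonomic if such equations can be computed
from the data at hand. Examples are $e^t$ and $\sum_n n!\,t^n$. The
\emph{Hadamard product} $F\odot G$ is obtained by multiplying the coefficients of
$F$ and $G$ monomial by monomial.

\begin{proposition}[\cite{Sta80,Lip88,Lip89}]\label{prop:closure}
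Algebraic series are holonomic. Holonomic series are closed under sum, product
and Hadamard product. If $F(x,\vect y)$ is holonomic and each coefficient
$[x^n]F$ is a polynomial in $\vect y$, then $F(x,1,\dots,1)$ is holonomic. In each
case, equations for the result can be computed from equations for the operands.
\end{proposition}

See~\cite{CCMZ25} for an explicit treatment of diagonals, to which Hadamard
products reduce, and \cite[Appendix~A]{BCKN20} for the specialization to~$1$.

We use three more standard facts.
\begin{enumerate}
\item[(F1)] A subset of $\NN^e$ is \emph{semilinear} if it is definable in
Presburger arithmetic. The series $\sum_{\vect v\in C}\vect z^{\vect v}$ of a
semilinear set $C$ is a computable rational series~\cite{ES69}.
\item[(F2)] Take a finite automaton or a pushdown automaton. Give each transition
a polynomial weight divisible by $x$, and each final state a polynomial weight.
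The sum of the weights of the accepting paths is effectively algebraic, because
these paths form an unambiguous context-free language over the set of
transitions~\cite{CS63}.
\item[(F3)] From a nontrivial differential equation for a univariate series
$F$, one can compute $N$ such that $F=0$ if and only if its first $N$
coefficients vanish. Indeed, the equation gives a linear recurrence whose leading
coefficient is a nonzero polynomial. Beyond the integer roots of this polynomial,
each term is determined by the previous ones~\cite[Section~5]{BCKN20}.
\end{enumerate}

\section{Data Parikh automata}

\subsection{Data words, profiles and zones}

Fix a finite alphabet $\Sigma$, a number $r\geq0$ of registers, and a map
$\wrt:\Sigma\to2^{[r]}$ giving the registers that each letter overwrites. A
\emph{data word} is a sequence $w=(a_1,\delta_1)\cdots(a_n,\delta_n)$ with
$n\geq1$, $a_i\in\Sigma$ and $\delta_i\in\QQ$. We identify two data words that
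differ by an increasing bijection of $\QQ$, so there are finitely many data words
of each length. A \emph{class} of $w$ is the set of all positions carrying one of
its values.

The registers are initially empty. By \emph{time $i$} we mean the moment just
before position $i$ is read. Let $T_i$ be the set of registers containing
$\delta_i$ at time $i$. The value $\delta_i$ is then written in the registers of
$\wrt(a_i)$. The \emph{profile} of $w$ is the word $(a_1,T_1)\cdots(a_n,T_n)$ over
the finite alphabet $\Sigma\times2^{[r]}$.

Given any word $\pi$ over this finite alphabet, we group its positions into
\emph{zones} from left to right. A register \emph{holds} a zone if it was last
written at a position of that zone. If $T_i=\emptyset$, position $i$ starts a new
zone. Otherwise we require $T_i$ to be exactly the set of registers holding some
zone at time $i$, and $i$ joins that zone. If this requirement is always met, then
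$\pi$ is \emph{consistent}. For instance, with a single register that every letter
overwrites, the zones of a data word are its maximal intervals of constant value.

The \emph{span} of a zone $Z$ consists of its first position and of all the times
at which it is held. A zone that is no longer held receives no further position,
and so is never held again. Hence spans are intervals. Their left endpoints are
distinct, and each time belongs to at most $r+1$ spans.

Two distinct zones \emph{conflict} if their spans meet. Let $N(Z)$ be the set of
zones held at the time when $Z$ starts. These are exactly the zones that conflict
with $Z$ and start before it, and they conflict with one another. A colouring of
the zones is \emph{proper} if conflicting zones have different colours.

\begin{lemma}\label{lem:colouring}
The profile of a data word is consistent. For a consistent $\pi$, the data words
with profile $\pi$ and $m$ classes correspond bijectively to the proper surjective
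colourings of the zones of $\pi$ by $[m]$. The colour of a zone is the rank of its
value.
\end{lemma}

\begin{proof}
Let $w$ be a data word. Assume that the construction succeeds before position
$i$, with values constant on zones. Of two zones held at time $i$, the later one
started at a position $j$ with $T_j=\emptyset$ while the earlier one was held. So
their values differ. Thus $T_i$ is empty, or is the set of registers holding a
single zone, whose value is $\delta_i$. By induction the profile is consistent and
values are constant on zones. The same observation shows that the value of $Z$
differs from those in $N(Z)$, so the colouring is proper.

Conversely, take a proper colouring and use the colours as values. The zone of
position $i$ conflicts with every other zone held at time $i$. The registers
containing $\delta_i$ at that time are therefore those holding the zone of $i$,
and they form the set $T_i$.
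\end{proof}

\subsection{The automata}

\begin{definition}
A \emph{data Parikh automaton} of dimension $e$ is a tuple $\cA=(M,\cP,\cV,C)$,
where:
\begin{itemize}
\item $M$ is a finite commutative monoid;
\item $\cP$, the \emph{position automaton}, is a nondeterministic finite automaton
over $\Sigma\times2^{[r]}$, each of whose transitions carries a \emph{label} in $M$
and a vector in $\NN^e$;
\item $\cV$, the \emph{value automaton}, is a nondeterministic finite automaton over
$M$, each of whose transitions carries a vector in $\NN^e$;
\item $C\subseteq\NN^e$ is semilinear.
\end{itemize}
In a data Parikh automaton \emph{with a stack}, $\cP$ may be a pushdown automaton.
No automaton has $\varepsilon$-transitions.
\end{definition}

An accepting path $\rho$ of $\cP$ on the profile of $w$ gives a label to each
position. The label of a set of positions is the product of the labels of its
elements. An \emph{accepting run} on $w$ is a pair $(\rho,\tau)$, where $\tau$ is an
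accepting path of $\cV$ on the labels of the classes, listed by increasing value,
and where the sum of all vectors on $\rho$ and $\tau$ lies in $C$.

We write $f_\cA(w)$ for the number of accepting runs on $w$, and $\cL(\cA)$ for the
set of words where $f_\cA>0$. The automaton is \emph{$t$-ambiguous} if $f_\cA\le t$,
and \emph{finitely ambiguous} if this holds for some $t$. It is \emph{unambiguous}
if it is $1$-ambiguous. This is the notion called weak unambiguity
in~\cite{BCKN20}.

\begin{example}
Consider the words of even length whose two halves contain the same number of
distinct values. Let $M$ be the monoid of subsets of $\{1,2\}$ under union. The
position automaton guesses a cut. It gives the label $\{1\}$ before the cut and
$\{2\}$ after it, and counts the positions on each side. The value automaton counts
the classes whose label contains $1$, and those whose label contains $2$. The set
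$C$ requires both pairs of counts to agree. Only one cut can succeed, so the
automaton is unambiguous.
\end{example}

A \emph{counting function} is a linear combination $\sum_jc_jf_{\cA_j}$ with integer
coefficients, given by the list of the $c_j$ and $\cA_j$. The automata $\cA_j$ may
have a stack.

\begin{lemma}\label{lem:product}
The constant $1$ is of the form $f_\cA$. If at most one of $\cA$ and $\cB$ has a
stack, one can compute an automaton $\cA\times\cB$ with
$f_{\cA\times\cB}=f_\cA f_\cB$. It has no stack if neither $\cA$ nor $\cB$ has one.
\end{lemma}

\begin{proof}
The first claim is witnessed by one-state automata and the trivial monoid. For
the second, take the products of the monoids, of the position automata, of the
value automata and of the semilinear sets, and concatenate the vectors. An
accepting run of the result is a pair of accepting runs.
\end{proof}

\subsection{Relation with other models}

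Automata that ignore the data are Parikh automata. Hence inclusion is undecidable
when the ambiguity is not restricted~\cite{KR03}.

Take one register that every letter overwrites. The profile then tells which
neighbouring positions have equal values. A weak data automaton~\cite{KST12} is a
nondeterministic transducer that relabels this profile, together with key,
inclusion and denial constraints on each class. These constraints depend only on
the number of occurrences of each label in the class, counted up to $2$. Such
truncated counts form a finite commutative monoid, and a one-state value automaton
checks the constraints. The number of runs is preserved.

The same translation applies to commutative data automata~\cite{Wu12}, whose class
condition is a commutative regular language. The linear constraints
of~\cite{DLT12}, on the numbers of classes of each kind, are expressed by $C$. The
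automaton of~\cite{Tan14} that reads the classes by increasing value is our $\cV$.

\begin{remark}
The input letters need not prescribe the register operations. Suppose each of the
automata under consideration chooses them with a deterministic finite control that
reads the profile. Give the automata disjoint sets of registers and record their
choices in the letters. Every data word has exactly one correct annotation, and
a deterministic position automaton recognizes the correct ones. We take the
product of each automaton with this one. In this way our decision procedures also cover
deterministic register automata, and equality tests between positions at a bounded
distance, in combination with all the other features.
\end{remark}

\section{Generating series of narrow words}

Over a one-letter alphabet, the data words of length $n$ are the ordered partitions
of $[n]$. Their exponential generating series is $1/(2-e^x)-1$. It has infinitely
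many poles, so it is not holonomic~\cite{Sta80}. The ordinary generating series is
not holonomic either, as one sees by a Hadamard product with $e^x$. We must
therefore restrict the words that we count.

\begin{definition}
Let $k\geq1$. A class is \emph{large} if it contains more than $k$ zones. A data
word is \emph{$k$-narrow} if it has at most $k$ large classes.
\end{definition}

Narrow words may have any number of classes. For instance, the $n!$ words of
length $n$ over one letter whose values are all distinct are $1$-narrow.

\begin{theorem}\label{thm:holonomic}
For every counting function $g$ and every $k\geq1$, the series
\[
 S_{g,k}(x)=\sum_{w\ k\text{-narrow}}g(w)\,x^{|w|}
\]
is effectively holonomic. In particular, the generating series of the $k$-narrow
words accepted by an unambiguous data Parikh automaton, with or without a stack, is
holonomic.
\end{theorem}

\begin{proof}
By linearity we may assume that $g=f_\cA$ with $\cA=(M,\cP,\cV,C)$. Fix
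$0\le h\le k$ and $\mu_1,\dots,\mu_h\in M$. We count the accepting runs on words with
exactly $h$ large classes, in which these classes have labels $\mu_1,\dots,\mu_h$ by
increasing value. The series $S_{g,k}$ is a finite sum of the resulting series.

\medskip\noindent\emph{Removing the conflicts.}
Fix a consistent $\pi$ and an accepting path $\rho$ of $\cP$ on $\pi$. A
\emph{naming} gives names in $[h]$ to some of the zones, subject to two conditions:
\begin{enumerate}
\item[(i)] conflicting zones do not have the same name;
\item[(ii)] for each $j\in[h]$, more than $k$ zones have name $j$, and their union
has label $\mu_j$.
\end{enumerate}
Given a naming, an \emph{arrangement} is an ordered partition of the set of zones
of the following form. For each $j$, the zones named $j$ form one part, and these
$h$ parts occur in the order of their names. Every other part consists of at least
one and at most $k$ unnamed zones. By Lemma~\ref{lem:colouring}, the words to be
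counted with the path $\rho$ correspond bijectively to the pairs made of a naming
and a proper arrangement.

Write $[Z\equiv Z']$ for $1$ if $Z$ and $Z'$ lie in the same part, and for $0$
otherwise. We claim that
\begin{equation}\label{eq:ie}
 \prod_{Z\text{ unnamed}}\Bigl(1-\sum_{Z'\in N(Z)\text{ unnamed}}[Z\equiv Z']\Bigr)
\end{equation}
is $1$ if the arrangement is proper and $0$ otherwise. In the first case every
factor is $1$. In the second case, let $Z$ be the earliest zone that shares its part
with a zone of $N(Z)$. Both zones are unnamed, by~(i). The zones of $N(Z)$ conflict
pairwise and start before $Z$, so they lie in distinct parts. Hence the factor of
$Z$ is $0$.

Expanding~\eqref{eq:ie} amounts to choosing, for each unnamed zone $Z$, either
nothing or a \emph{pointer} to an unnamed zone of $N(Z)$. Each pointer contributes
a sign $-1$. The pointers form a forest on the unnamed zones, whose trees we call
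\emph{blocks}. The corresponding term is nonzero exactly when each block lies
within one part. In particular we may discard the choices that create a block with
more than $k$ zones.

A \emph{scheme} consists of $\pi$, $\rho$, a naming, and a choice of pointers whose
blocks have at most $k$ zones. The \emph{type} of a block is the pair made of the
label of its set of positions and its number of zones. It belongs to the finite set
$\Theta=M\times[k]$. For a scheme, let $\vect u\in\NN^\Theta$ count the blocks of
each type, and let $\vect v\in\NN^e$ be the sum of the vectors on $\rho$. Put
\[
 P(x,\vect y,\vect z)=\sum_{\text{schemes}}(-1)^{\#\text{pointers}}\,
 x^{|\pi|}\vect y^{\vect u}\vect z^{\vect v}
 =\sum_{n,\vect u,\vect v}P_{n,\vect u,\vect v}\,x^n\vect y^{\vect u}\vect z^{\vect v}.
\]

\medskip\noindent\emph{The position side.}
Schemes can be generated from left to right by $\cP$ with a finite additional
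memory, which records:
\begin{itemize}
\item which registers are empty, which hold the same zone, and which hold zones of
the same block;
\item the names of the held zones, and the current type of each block that has a
held zone;
\item for each name, the product of the labels seen so far, and the number of zones
counted up to $k+1$.
\end{itemize}
This memory suffices to check consistency. When a zone $Z$ starts, the set $N(Z)$
consists of the held zones, so we can choose the name or the pointer of $Z$, and
check~(i) and the size of its block. Condition~(ii) is checked at the end.

Once a block has no held zone, it can gain neither a position nor a zone. At that
moment we multiply the weight by $y_\theta$, where $\theta$ is its type. Blocks that
still have a held zone at the end are accounted for in the final weight. The
accepting paths of this automaton are in bijection with the schemes. By~(F2), $P$
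is effectively algebraic.

\medskip\noindent\emph{The value side.}
Fix a scheme with vector $\vect u$. We count the pairs made of an arrangement in
which each block lies within one part, and of an accepting path of $\cV$ on the
labels of the parts.

For $\mu\in M$, say that a nonzero vector $\vect b\in\NN^\Theta$ is a
\emph{content for $\mu$} if
\[
 \sum_{(\nu,s)\in\Theta}s\,b_{(\nu,s)}\le k
 \qquad\text{and}\qquad
 \prod_{(\nu,s)\in\Theta}\nu^{\,b_{(\nu,s)}}=\mu .
\]
Let $E_\mu(\vect y)$ be the sum of $\vect y^{\vect b}/\vect b!$ over these contents.
It is a polynomial without constant term. Let $B_\mu(\vect z')$ be the matrix whose
entry $(p,p')$ is the sum of $\vect z'^{\,\vect v'}$ over the transitions of $\cV$
from $p$ to $p'$ that read $\mu$, where $\vect v'$ is the vector of the transition.
With $\alpha$ and $\omega$ the indicator row and column of the initial and final
states of $\cV$, set
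\[
 K=\Bigl(I-\sum_{\mu\in M}E_\mu B_\mu\Bigr)^{-1},\qquad
 R(\vect y,\vect z')=\alpha\,K B_{\mu_1}K\cdots B_{\mu_h}K\,\omega
 =\sum_{\vect u,\vect v'}R_{\vect u,\vect v'}\,\vect y^{\vect u}\vect z'^{\,\vect v'}.
\]
The series $R$ is rational. Its expansion chooses an accepting path of $\cV$, marks
$h$ transitions for the named parts, and chooses contents
$\vect b_1,\vect b_2,\dots$ for the other transitions. If these contents sum to
$\vect u$, the blocks of the scheme can be distributed accordingly in
$\vect u!/(\vect b_1!\,\vect b_2!\cdots)$ ways. Thus the number of pairs whose path
has total vector $\vect v'$ is $\vect u!\,R_{\vect u,\vect v'}$.

\medskip\noindent\emph{Putting the two sides together.}
The series that we want is therefore
\begin{equation}\label{eq:final}
 \sum_n x^n\sum_{\vect u,\ \vect v+\vect v'\in C}
 \vect u!\;P_{n,\vect u,\vect v}\;R_{\vect u,\vect v'} .
\end{equation}
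Consider the four series
\[
 P(x,\vect y,\vect z),\qquad R(\vect y,\vect z'),\qquad
 \prod_{\theta\in\Theta}\sum_{j\geq0} j!\,y_\theta^j,\qquad
 \sum_{\vect v+\vect v'\in C}\vect z^{\vect v}\vect z'^{\,\vect v'}.
\]
Multiply each of them by $1/(1-t)$ for every variable $t$ among
$x,\vect y,\vect z,\vect z'$ that is not one of its arguments. By~(F1) and
Proposition~\ref{prop:closure}, the Hadamard product $H$ of the four results is
effectively holonomic. For each $n$, finitely many $(\vect u,\vect v)$ have
$P_{n,\vect u,\vect v}\neq0$. For each $\vect u$, finitely many $\vect v'$ have
$R_{\vect u,\vect v'}\ne0$. So $[x^n]H$ is a polynomial, and we may set all variables
other than $x$ to $1$. This gives~\eqref{eq:final}.
\end{proof}

\section{An inherently ambiguous data language}

Over a one-letter alphabet, let $\mathcal S$ be the set of data words that can be cut
into two nonempty factors with no value in common. A weak data automaton accepts
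$\mathcal S$: it guesses the cut and checks that no class meets both sides. We show
that its unbounded ambiguity cannot be avoided. We use the following theorem of
Harris and Sibuya~\cite{HS85}: if a power series $G$ and its reciprocal are both
holonomic, then $G'/G$ is algebraic.

\begin{proposition}
The language $\mathcal S$ is not accepted by any finitely ambiguous data Parikh
automaton without a stack, nor by any unambiguous one with a stack.
\end{proposition}

\begin{proof}
Suppose that $\cB$ accepts $\mathcal S$ and is $t$-ambiguous, with $t=1$ if it has a
stack. Let $\cA$ be an unambiguous automaton without a stack for the words in which every value
occurs exactly twice. These words are $2$-narrow. By Lemma~\ref{lem:product},
$g=f_\cA\prod_{i=1}^t(i-f_\cB)$ is a counting function. It equals $t!$ on
$\cL(\cA)\setminus\mathcal S$ and $0$ elsewhere.

A word of length $2n$ in $\cL(\cA)$ is a perfect matching of $[2n]$ together with an
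order on its $n$ pairs. It lies outside $\mathcal S$ exactly when the matching is
not a concatenation of two nonempty matchings. Let $c_n$ count these indecomposable
matchings. By Theorem~\ref{thm:holonomic}, $\sum_{n\geq1}n!\,c_nx^{2n}$ is holonomic.
So is its Hadamard product with $e^{x^2}$, namely $D(x)=\sum_{n\geq1}c_nx^{2n}$.

Every matching is a unique concatenation of indecomposable ones. Hence $1-D$ is
the reciprocal of the holonomic series $G=\sum_{n\geq0}\frac{(2n)!}{2^nn!}x^{2n}$.
It follows that $G'/G$ is algebraic, and so converges near $0$. Then $G$ converges
near $0$, which is false.
\end{proof}

\section{Algorithmic consequences}

\subsection{Narrow words suffice}

We will permute small sets of zones among several large classes. The first lemma
finds sets for which this creates no conflict. Let $q=r+1$.

\begin{lemma}\label{lem:select}
Let $d\geq1$ and $k=3q^3d^2$. Consider a proper colouring of the zones of a
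consistent profile, in which more than $k$ colours are each used more than $k$
times. Among these colours one can find $c_0<\dots<c_d$, and for each $i$ a set
$U_i$ of $d$ zones of colour $c_i$, such that no zone of $U_i$ conflicts with a zone
whose colour is in $\{c_0,\dots,c_d\}$.
\end{lemma}

\begin{proof}
The \emph{depth} of a zone is the largest length of a strictly increasing chain of
spans that begins with its own span. All spans in such a chain share a point, so
depths lie in $[q]$. A colour used more than $k\geq qd$ times has at least $d$ zones
at some depth. Call the greatest such depth its \emph{level}. There is a set
$\Gamma$ of $\gamma>k/q$ of these colours that have the same level $\ell$. For each
$c\in\Gamma$, choose a set $U(c)$ of $d$ zones of colour $c$ and depth $\ell$.

We count the pairs $(Z,Z')$ of conflicting zones such that $Z$ is a chosen zone and
the colour of $Z'$ is in $\Gamma$. There are two cases.
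\begin{itemize}
\item The span of $Z'$ contains an endpoint of the span of $Z$. There are at most
$2r$ such $Z'$ for each $Z$, which gives at most $2rd\gamma$ pairs.
\item The span of $Z'$ lies strictly inside the span of $Z$, so that $Z'$ has depth
greater than $\ell$. By the definition of the level, each colour of $\Gamma$ has at
most $rd$ zones of such a depth. Each of them conflicts with at most $r$ zones
whose spans contain its own. This gives at most $r^2d\gamma$ pairs.
\end{itemize}
In total there are at most $q^2d\gamma$ pairs.

Join two colours of $\Gamma$ when they are the colours of such a pair. This graph
has no loop, since the colouring is proper, and its average degree is at most
$2q^2d$. By Tur\'an's theorem, it has an independent set of size at least
\[
 \frac{\gamma}{2q^2d+1}>\frac{k}{q\cdot 3q^2d}=d .
\]
Take $d+1$ colours $c_0<\dots<c_d$ in this set, and let $U_i=U(c_i)$.
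\end{proof}

\begin{theorem}\label{thm:narrow}
Let $g=\sum_j\lambda_jf_{\cA_j}$ be a counting function, and let $d$ bound the sizes
of the monoids of the $\cA_j$. Put $k=3(r+1)^3d^2$. If $g$ vanishes on all
$k$-narrow words, then it vanishes on all data words.
\end{theorem}

\begin{proof}
Suppose that $g$ is nonzero on some word, with profile $\pi$ and $m$ classes. By
Lemma~\ref{lem:colouring}, we may view $g$ as a function on the proper surjective
colourings of the zones of $\pi$ by $[m]$. Among those where $g$ is nonzero, choose
$\chi$ that maximizes
\[
 \Phi(\chi)=\sum_Z\chi(Z).
\]
By hypothesis, the corresponding word is not $k$-narrow. Let $c_0<\dots<c_d$ and
$U_0,\dots,U_d$ be given by Lemma~\ref{lem:select}. Choose $S_i\subseteq U_i$ with
$|S_i|=d-i$. For each permutation $\sigma$ of $\{0,\dots,d\}$, let $\chi_\sigma$ be
obtained from $\chi$ by giving the zones of $S_i$ the colour $c_{\sigma(i)}$, for all
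$i$.

The colouring $\chi_\sigma$ is proper. Indeed, a zone in conflict with a zone of some
$S_i$ has a colour outside $\{c_0,\dots,c_d\}$, and it keeps that colour. The
colouring is also surjective, because each $c_i$ was used more than $d$ times. Thus
$\chi_\sigma$ is a data word with profile $\pi$ and $m$ classes. We claim that
\begin{equation}\label{eq:alt}
 \sum_\sigma\sgn(\sigma)\,g(\chi_\sigma)=0 .
\end{equation}

Fix one of the automata $\cA_j$ and an accepting path $\rho$ of its position
automaton on $\pi$. The number of ways to complete $\rho$ into an accepting run on
$\chi_\sigma$ depends only on $\rho$ and on the sequence of labels of the $m$
classes. Under $\rho$, each of the $d+1$ sets $S_i$ has a label, namely the product
of the labels of its positions. The monoid has at most $d$ elements, so two sets
$S_i$ and $S_{i'}$ have the same label. The colourings $\chi_\sigma$ and
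$\chi_{\sigma\circ(i\,i')}$ differ by exchanging the colours of these two sets. As
the monoid is commutative, they have the same sequence of class labels. Their signs
are opposite, so $\rho$ contributes $0$ to the alternating sum. Summing over $\rho$
and $j$ proves~\eqref{eq:alt}.

Finally, the numbers $d-i$ strictly decrease with $i$, while the $c_i$ strictly
increase. By the rearrangement inequality, every $\sigma\neq\mathrm{id}$ satisfies
\[
 \Phi(\chi_\sigma)-\Phi(\chi)=\sum_{i=0}^d(d-i)\,(c_{\sigma(i)}-c_i)>0 .
\]
The choice of $\chi$ then gives $g(\chi_\sigma)=0$ for all $\sigma\ne\mathrm{id}$.
Equation~\eqref{eq:alt} reduces to $g(\chi)=0$, a contradiction.
\end{proof}

\subsection{Inclusion and equivalence}

\begin{corollary}\label{cor:zero}
Given a counting function $g$ that takes only nonnegative values, one can decide
whether $g=0$.
\end{corollary}

\begin{proof}
Compute $k$ as in Theorem~\ref{thm:narrow}. Then $g=0$ if and only if $g$ vanishes
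on the $k$-narrow words. As $g\geq0$, this holds if and only if $S_{g,k}=0$.
Theorem~\ref{thm:holonomic} provides a differential equation for $S_{g,k}$. By~(F3),
it remains to compute finitely many coefficients, which we do by enumerating words
and runs.
\end{proof}

\begin{theorem}\label{thm:main}
The following problems are decidable for data Parikh automata.
\begin{enumerate}
\item Given $\cA$ and $\cB$ without a stack, is $f_\cA=f_\cB$?
\item Given $\cB$ without a stack and $t\geq1$, is $\cB$ $t$-ambiguous?
\item Given any $\cA$, possibly with a stack, and a finitely ambiguous $\cB$ without
a stack, is $\cL(\cA)\subseteq\cL(\cB)$?
\item Given any $\cA$ without a stack and an unambiguous $\cB$, possibly with a stack,
is $\cL(\cA)\subseteq\cL(\cB)$?
\end{enumerate}
In particular, universality, inclusion and equivalence are decidable for
unambiguous weak data automata and for unambiguous commutative data automata.
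\end{theorem}

\begin{proof}
In each case we apply Corollary~\ref{cor:zero} to a polynomial in $f_\cA$ and $f_\cB$.
Each of its monomials involves at most one automaton with a stack, counted with
multiplicity, so it is a counting function by Lemma~\ref{lem:product}.

For (1), use $(f_\cA-f_\cB)^2$. For (2), use $\prod_{i=0}^t(f_\cB-i)$, which is zero
where $f_\cB\le t$ and positive elsewhere.

For (3), use (2) to search for a $t$ such that $\cB$ is $t$-ambiguous. The search
ends by hypothesis. For (4), take $t=1$. In both cases
$f_\cA\prod_{i=1}^t(i-f_\cB)$ is positive on $\cL(\cA)\setminus\cL(\cB)$ and zero
elsewhere.
\end{proof}

\subsection{Two-variable logic}

The logic $\mathrm{FO}^2(+1,\sim)$ has two first-order variables ranging over
positions, predicates for the letters, the successor relation, and the relation
$\sim$ of carrying the same value. For a formula $\varphi$ whose free variables are
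set variables $X_1,\dots,X_s$, let $\#\varphi(w)$ be the number of tuples of sets of
positions that satisfy $\varphi$ in $w$. The sentences
$\exists X_1\cdots\exists X_s\,\varphi$ define the same languages as weak data
automata~\cite{KST12}. We need a translation that also preserves the number of
solutions.

\begin{corollary}
Given two such formulas $\varphi$ and $\psi$, one can decide whether
$\#\varphi=\#\psi$. If $\#\psi$ is bounded, one can also decide whether every data
word on which $\varphi$ has a solution is one on which $\psi$ has a solution.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to build an automaton $\cA$ without a stack
such that $f_\cA=\#\varphi$. We use one register that every letter overwrites.

Regard each subformula with at most one free first-order variable as a property of
positions, and include every $X_i$ among these properties. The position automaton
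guesses which of them hold at each position, in agreement with the letter. Call
this guess the \emph{kind} of the position. The \emph{neighbourhood} of a position
consists of its kind, the kinds of its neighbours when they exist, and the
information of which neighbours lie in its class. The automaton outputs the
neighbourhood of each position. It guesses the part concerning the right neighbour
and checks it at the next step, so there is one path for each assignment of kinds.

The monoid $M$ counts the occurrences of each neighbourhood, up to $4$. The value
automaton is deterministic and counts the classes with each label, also up to $4$.

Consider a subformula $\exists y\,\eta(x,y)$. The formula $\eta$ is a Boolean
combination of properties of $x$, properties of $y$, and atoms relating $x$ and
$y$. Its truth at $x$ is thus determined by the neighbourhood of $x$ and by the
kinds that occur at distance at least $2$ from $x$, inside and outside its class.
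At most three positions lie at distance less than $2$ from $x$. Hence the
neighbourhood of $x$, the label of its class and the last state of the value
automaton determine this information.

The last state also shows which neighbourhoods occur with which class labels. It
therefore tells whether, at every position, the guess for each subformula agrees
with the value computed from the guesses for smaller subformulas. By induction, this
happens exactly when all guesses are correct for the chosen sets $X_1,\dots,X_s$.
We accept if it happens and $\varphi$ is guessed true. Each solution then has
exactly one accepting run.
\end{proof}

\section{Perspectives}

The procedure of Theorem~\ref{thm:main} relies on general closure properties of
holonomic series. An explicit bound on the length of a shortest counterexample, as
obtained in~\cite{BCKN20} over finite alphabets, would require tracking the size of
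the equations through the Hadamard product with factorials.

Two hypotheses are essential to the proof of Theorem~\ref{thm:narrow}. The monoid
must be commutative, and the zones must be determined by the input. We leave open
multiplicity equivalence for general data automata, where the class condition
depends on the order of positions. We also leave it open when class constraints are
combined with nondeterministic register operations. Finally, equivalence of two
unambiguous automata that both have a stack contains the equivalence problem for
unambiguous context-free grammars, which we do not settle.

\end{document}
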